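\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\f}{\phi}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{The critical regularity for global well-posedness\\ of the equations of magma dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ascent of melt through viscously compacting rock is modeled by the degenerate dispersive equation
\[
\f_t+(\f^n)_z-(\f^n(\f^{-m}\f_t)_z)_z=0
\]
for the porosity $\f>0$. Simpson, Spiegelman and Weinstein used a conserved energy to prove global well-posedness in $1+H^1(\R)$ for part of the physical range $2\le n\le5$, $0\le m\le1$. We determine, throughout this range, exactly how regular the data must be. For $m<1$, every positive datum in $1+H^s(\R)$ has a global solution if and only if
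\[
s\ge\tfrac12+\alpha,\qquad \alpha=\frac{2(1-m)}{n-m}.
\]
The threshold is $7/6$ for McKenzie's equation, $n=3$, $m=0$, and it lies below the energy space when $n+3m>4$. If also $n+m>2$, all data with a given modulus of continuity $\varpi$ are global if and only if $\liminf_{h\to0}\varpi(h)/h^\alpha=0$. In particular, there is a $C^\alpha$ datum whose pores close in finite time.

The global theory requires neither finite energy nor limits at infinity. We show that the porosity never becomes unbounded in finite time, for any measurable data bounded above and away from zero. When $m=1$, as in conduit flow, all such data are global.
\end{abstract}

\section{Introduction and Overview}

Melt generated in the Earth's mantle must pass through rock which is itself able to creep, so that the pores carrying the melt dilate and compact in response to the flow. In one space dimension and at small melt fraction, the two-phase models of McKenzie \cite{McK} and of Scott and Stevenson \cite{ScSt} reduce to
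\begin{equation}\label{eq:magma}
\f_t+(\f^n)_z-(\f^n(\f^{-m}\f_t)_z)_z=0,\qquad z\in\R .
\end{equation}
Here $\f$ is the scaled porosity, the permeability is $\f^n$ and the bulk viscosity is $\f^{-m}$. The physical exponents are $2\le n\le 5$ and $0\le m\le1$. The pair $(n,m)=(3,0)$ is McKenzie's equation, and $(2,1)$ describes a viscous conduit \cite{OC}. We work in the slightly larger range
\begin{equation}\label{eq:range}
0\le m\le1,\qquad n>1,\qquad n+m\ge2 .
\end{equation}
In terms of the melt flux $Q$ and the effective pressure $u$, the equation takes the familiar form
\begin{gather}
\f_t=\f^mu,\label{eq:evol}\\
Q_z=-\f^mu,\qquad u_z=1-\f^{-n}Q.\label{eq:sys}
\end{gather}
The system \eqref{eq:sys} loses its ellipticity if $\f$ tends to zero or to infinity. The basic question of the existence theory is whether either can happen in finite time.

The closest earlier work is that of Simpson, Spiegelman and Weinstein \cite{SSW}. They proved local well-posedness in $1+H^k$ for integers $k\ge1$, and global well-posedness near $\f\equiv1$. For large data in $1+H^1$ or $1+H^2$, they used a conserved energy to obtain global solutions when
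\begin{equation}\label{eq:SSW}
n+m\ge3,\qquad 4\le n+3m<6,
\end{equation}
and they conjectured global well-posedness for McKenzie's equation, which lies outside this set. Global solutions near solitary waves were subsequently obtained in \cite{SW,SWR}, and a local theory in higher dimensions in \cite{ASWY}. Bachmayr, Boisser\'ee and Kreusser \cite{BBK} studied the well-posedness of poroviscoelastic models with discontinuous porosity. Tokareva and Papin \cite{TP} proved global solvability, in H\"older classes, of an initial-boundary value problem for a related one-dimensional system. For the Benjamin--Bona--Mahony equation, which \eqref{eq:magma} resembles near $\f=1$, the sharp Sobolev index for well-posedness was found by Bona and Tzvetkov \cite{BT}. We know of no such result for \eqref{eq:magma}.

Scaling suggests what to expect. Set
\[
w=W(\f)=\begin{cases}\f^{1-m}/(1-m),&m<1,\\ \log\f,&m=1,\end{cases}
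\qquad \ell=\f^{(n-m)/2},\qquad \alpha=\frac{2(1-m)}{n-m}.
\]
Then $w_t=u$, and $\ell$ is the local compaction length. In the range \eqref{eq:range} we have $0\le\alpha\le1$, with $\alpha=1$ exactly when $m<1$ and $n+m=2$. The symmetry $\f\mapsto\sigma\f(\sigma^{-(n-m)/2}z,\sigma^{(n+m-2)/2}t)$ preserves the $C^\alpha$ seminorm of $w$. When this seminorm is small, the porosity cannot rise appreciably across one compaction length.

We prove the following for all exponents satisfying \eqref{eq:range}.
\begin{itemize}
\item[(1)] For every measurable datum bounded above and away from zero, $w$ stays bounded on finite time intervals. If $m=1$, every such datum has a global solution. See Proposition \ref{prop:upper} and Theorem \ref{thm:m1}.
\item[(2)] If $m<1$, the solution is global provided the upward increments of $w(\cdot,0)$ over distances at most $h$ are below a small multiple of $h^\alpha$, along some sequence $h\to0$. When $n+m=2$, the bound may be relaxed to a small multiple of $h\sqrt{\log(1/h)}$. Downward increments and the behavior at infinity are unrestricted. See Theorem \ref{thm:global}.
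\item[(3)] If $m<1$, there is a datum whose porosity reaches zero in finite time. It belongs to $1+H^s$ for all $s<\frac12+\alpha$, and to $C^\alpha$ when $n+m>2$. See Theorem \ref{thm:closure}.
\item[(4)] Consequently, for $m<1$, the equation is globally well-posed for positive data in $1+H^s$ if and only if $s\ge s_*=\frac12+\alpha$. When also $n+m>2$, we characterize the moduli of continuity that guarantee global existence. See Corollaries \ref{cor:sobolev} and \ref{cor:modulus}, and Table \ref{tab}.
\end{itemize}

\begin{table}[ht]
\caption{Critical H\"older and Sobolev exponents}\label{tab}
\begin{center}
\begin{tabular}{lccccc}
\hline
$(n,m)$ & $(2,0)$ & $(3,0)$ & $(4,0)$ & $(5,0)$ & $(5,1/2)$\\
\hline
$\alpha$ & $1$ & $2/3$ & $1/2$ & $2/5$ & $2/9$\\
$s_*$ & $3/2$ & $7/6$ & $1$ & $9/10$ & $13/18$\\
\hline
\end{tabular}
\end{center}
\end{table}

The energy is not used. Since $Q>0$, the slope $w_z$ can increase at most at unit rate, a one-sided bound reminiscent of Oleinik's inequality \cite{Ol}. We show that any substantial change of porosity forces a definite \emph{decrease} of this slope, and that only a limited amount of such decrease is available. The closing solution is obtained by opening a closed state and reversing time. Bona and Saut \cite{BS} used time reversal in this way to produce dispersive blow-up.

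Section \ref{sec:local} contains the local theory. The upper bound is proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}. In Section \ref{sec:closure} we construct the closing solution and deduce the sharp thresholds. Section \ref{sec:discussion} compares the results with the energy method and lists what remains open.

\medskip
We use the following conventions.
\begin{enumerate}
\item $\B$ is the Banach space of bounded Borel functions on $\R$ with the supremum norm, and $\X$ is its open subset $\{\f\in\B:\inf\f>0\}$.
\item $u_\pm=\max\{\pm u,0\}$, and $w_0=W(\f_0)$ is the initial value of $w$.
\item For $m<1$ and $\xi>0$ we put $\ell_\xi=((1-m)\xi)^{1/\alpha}$, so that $\ell=\ell_w$.
\item $C$ and $c$ are positive constants that may change from line to line. They may always depend on $n$ and $m$.
\end{enumerate}

\section{Local in time well-posedness for bounded data}\label{sec:local}

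As in \cite{SSW,ASWY}, we solve the elliptic problem and treat \eqref{eq:evol} as an ordinary differential equation. In the first order form \eqref{eq:sys}, no derivative falls on $\f$.

\begin{lem}\label{lem:linear}
Let $a_1,a_2$ be measurable with values in $[\gamma,1/\gamma]$, where $\gamma>0$, and let $f_1,f_2\in L^\infty$. The system
\[
q_z+a_1p=f_1,\qquad p_z+a_2q=f_2
\]
has exactly one bounded Lipschitz solution. With $C=C(\gamma)$,
\begin{equation}\label{eq:weighted}
q(y)^2+p(y)^2\le C\int e^{-\gamma|z-y|}(f_1^2+f_2^2)\,dz .
\end{equation}
If also $f_1,f_2\in L^2$, then $\norm{q}_{H^1}+\norm{p}_{H^1}\le C(\norm{f_1}_{L^2}+\norm{f_2}_{L^2})$.
\end{lem}
Proof: A bounded solution satisfies $(qp)_z=f_1p+f_2q-a_1p^2-a_2q^2$. Integrating against $\rho=e^{-\gamma|z-y|}$ gives
\[
\frac\gamma2\int\rho\,(q^2+p^2)\le\int\rho\,(f_1p+f_2q).
\]
Hence $\int\rho(q^2+p^2)\le C\int\rho(f_1^2+f_2^2)$, and the equations give the same bound for $q_z$ and $p_z$. Sobolev's inequality on $[y-1,y+1]$ yields \eqref{eq:weighted}, and with it uniqueness. The $H^1$ bound follows by integrating \eqref{eq:weighted} in $y$ and using the equations again.

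For compactly supported $f_1,f_2$, the Lax--Milgram theorem provides $q\in H^1$ with
\[
\int a_1^{-1}(q_z-f_1)\chi_z+a_2q\chi=\int f_2\chi\qquad\text{for all }\chi\in H^1,
\]
and we set $p=(f_1-q_z)/a_1$. In general we truncate $f_1,f_2$ and pass to the limit by \eqref{eq:weighted}.\qed

\begin{prop}\label{prop:elliptic}
For $\f\in\X$, the system \eqref{eq:sys} has a unique bounded Lipschitz solution $(Q,u)=(Q[\f],u[\f])$, and
\begin{equation}\label{eq:maxprinciple}
0<(\inf\f)^n\le Q\le(\sup\f)^n .
\end{equation}
If $\f_1,\f_2\in\X$ take values in a compact interval of $(0,\infty)$, then, with $C$ and $\gamma$ depending on that interval,
\begin{equation}\label{eq:difference}
|Q[\f_1]-Q[\f_2]|^2(y)+|u[\f_1]-u[\f_2]|^2(y)\le C\int e^{-\gamma|z-y|}|\f_1-\f_2|^2\,dz .
\end{equation}
\end{prop}
Proof: Existence and uniqueness are given by Lemma \ref{lem:linear}. The difference of two solutions solves the linear system with coefficients $\f_1^m,\f_1^{-n}$ and right-hand sides $(\f_2^m-\f_1^m)u[\f_2]$ and $(\f_2^{-n}-\f_1^{-n})Q[\f_2]$. This proves \eqref{eq:difference}.

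Suppose $Q(z_0)<(\inf\f)^n$. Wherever $Q\le Q(z_0)$, we have $u_z\ge1-Q(z_0)/(\inf\f)^n>0$. If $u(z_0)\ge0$, then $u$ increases and $Q$ decreases on all of $[z_0,\infty)$, and $u$ is unbounded. If $u(z_0)<0$, the same contradiction is reached on $(-\infty,z_0]$. The upper bound in \eqref{eq:maxprinciple} is proved in the same way.\qed

\begin{defn}
A solution of \eqref{eq:magma} on $[0,T)$ is a function $\f\in C^1([0,T);\X)$ such that $\f_t=\f^mu[\f]$.
\end{defn}
If $\f-1\in H^1$, then $u[\f]$ is the $H^1$ solution of $\f^mu-(\f^nu_z)_z=-(\f^n)_z$, so this definition extends that of \cite{SSW}.

\begin{thm}[Local well-posedness]\label{thm:local}
Each $\f_0\in\X$ has a unique maximal solution, defined on an interval $[0,\Tm)$. On compact subintervals it depends continuously on $\f_0$ in the supremum norm. If $\Tm<\infty$, then $\norm{\f}_\infty+\norm{1/\f}_\infty$ is unbounded on $[0,\Tm)$.

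If in addition $\f_0-1\in H^s$ with $s>1/2$, then $\f-1\in C^1([0,\Tm);H^s)$, with the same $\Tm$, and the dependence on the data is continuous in $H^s$.
\end{thm}
Proof: By Proposition \ref{prop:elliptic}, the map $\f\mapsto\f^mu[\f]$ is bounded and Lipschitz in $\B$ on sets where $\f$ and $1/\f$ are bounded. The first part is therefore Picard's theorem.

For the second part, note that $(Q[1],u[1])=(1,0)$. Let $\sigma>1/2$, and consider a set on which $\norm{\f-1}_{H^\sigma}$ and $\norm{1/\f}_\infty$ are bounded. By Lemma \ref{lem:linear}, the map $\f-1\mapsto(Q-1,u)$ is bounded and Lipschitz from this set into $H^1$. By the algebra and composition properties of Sobolev spaces of order above $1/2$, the equations \eqref{eq:sys} improve a target space $H^r$, $r\ge1$, to $H^{\min\{r,\sigma\}+1}$. So the map is bounded and Lipschitz into $H^{\sigma+1}$, and Picard's theorem applies in $H^s$.

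It remains to bound the $H^s$ norm on $[0,T]$ for $T<\Tm$. There $\norm{u}_{H^1}\le C\norm{\f-1}_{L^2}$, so Gronwall's inequality bounds $\f-1$ in $L^2$ and $u$ in $H^1$. Since $w=w_0+\int_0^tu\,dt'$, it follows that $\f-1$ is bounded in $H^{\min\{s,1\}}$. Then $u$ is bounded in $H^{\min\{s,1\}+1}$, and finitely many repetitions reach $H^s$.\qed

The identity that replaces the conservation laws is obtained by integrating the second equation of \eqref{eq:sys} in $z$ and $t$. Define
\[
N(z,t)=\int_0^tQ\f^{-n}(z,t')\,dt' .
\]
By \eqref{eq:maxprinciple}, $N$ is nonnegative and increasing in $t$. For $x\le y$,
\begin{equation}\label{eq:key}
w(y,t)-w(x,t)=w_0(y)-w_0(x)+t(y-x)-\int_x^yN(z,t)\,dz .
\end{equation}

\section{Arbitrary bounded data: An upper bound on the porosity}\label{sec:upper}

For data that do not decay, there is an unlimited supply of melt, and the wave speed $n\f^{n-1}$ grows with the porosity. An upper bound is therefore not automatic. Our strategy has three steps.
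\begin{enumerate}
\item Use the mass balance to find many unit intervals on which the porosity is moderate.
\item Show that $w$ cannot change much on such an interval unless $N$ grows there, and that by \eqref{eq:key} this happens on few of them.
\item Control $w$ between the remaining intervals by the sign of $N_t$.
\end{enumerate}

\begin{lem}\label{lem:resistance}
There is $c_*=c_*(n,m)>0$ such that, if $\f\in\X$ and $\f\le B$ on a closed interval $I$ of length $d$, then
\begin{equation}\label{eq:resistance}
\int_IQ\f^{-n}\,dz\ge c_*d^2B^{m-n}\min_I|u| .
\end{equation}
If $d=1$ and $C_B=1+B^{n-m}/c_*$, then
\begin{equation}\label{eq:ubound}
\max_I|u|\le1+C_B\int_IQ\f^{-n}\,dz .
\end{equation}
\end{lem}
Proof: Take $I=[0,d]$. We may assume that $U=\min_I|u|>0$. Let $F(z)=\int_z^d\f^m$ if $u>0$ on $I$, and $F(z)=\int_0^z\f^m$ if $u<0$ on $I$. Since $Q>0$ at the endpoints and $Q_z=-\f^mu$, we have $Q\ge UF$ on $I$. It suffices to bound $J=\int_IF\f^{-n}$ from below.

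If $m=0$, then $J\ge d^2B^{-n}/2$. If $m>0$, then $|F'|=\f^m$ and $F\le dB^m$, so H\"older's inequality gives
\[
d=\int_I(F\f^{-n})^{\frac m{n+m}}(F^{-m/n}\f^m)^{\frac n{n+m}}
\le J^{\frac m{n+m}}\Big(\frac n{n-m}(dB^m)^{1-m/n}\Big)^{\frac n{n+m}} .
\]
Thus $J\ge(1-m/n)^{n/m}d^2B^{m-n}$, which proves \eqref{eq:resistance}. For \eqref{eq:ubound}, observe that the oscillation of $u$ on $I$ is at most $1+\int_IQ\f^{-n}$.\qed

\begin{prop}\label{prop:upper}
For all $M,T>0$ there is $C=C(M,T)$ such that every solution with $\f_0\in\X$ and $\norm{w_0}_\infty\le M$ satisfies
\[
\norm{w(\cdot,t)}_\infty\le C\qquad\text{for }0\le t<\min\{T,\Tm\}.
\]
\end{prop}
Proof: Define
\[
A=W^{-1}(M),\qquad M_1=W(4A)+2M+2T,\qquad B=W^{-1}(M_1+3),\qquad \tau=\frac1{32C_B}.
\]
These depend only on $M$ and $T$, and $\f_0\le A$. Let $0\le t_1<t<\min\{T,\Tm\}$ with $t-t_1\le\tau$, and suppose that $\f\le A_1$ on $\R\times[0,t_1]$. Write $\Delta(z,t')=w(z,t')-w(z,t_1)$ and $D=\norm{\Delta(\cdot,t)}_\infty<\infty$. We shall prove
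\begin{equation}\label{eq:step}
D\le5+TA_1^n/A .
\end{equation}
As $\tau$ is independent of $A_1$, the proposition follows by applying \eqref{eq:step} at most $\lceil T/\tau\rceil$ times.

Let $L$ be the least integer greater than $TA_1^n/A+16C_BD$, and consider any block of $L$ consecutive intervals $I_j=[j,j+1]$, $j\in\mathbb Z$.

\emph{Step 1.} Since $\f_t=-Q_z$ and $0<Q\le A_1^n$ up to time $t_1$,
\[
\int_a^{a+L}\f(z,t_1)\,dz\le AL+TA_1^n\le2AL\qquad\text{for every }a .
\]
So for at least half of the indices $j$ in the block, $\int_{I_{j-1}}\f(z,t_1)\,dz\le4A$. For such $j$ there is $x\in I_{j-1}$ with $\f(x,t_1)\le4A$, and \eqref{eq:key} gives
\begin{equation}\label{eq:good1}
w(\cdot,t_1)\le M_1\quad\text{on }I_j .
\end{equation}

\emph{Step 2.} Let $N_1=N(\cdot,t)-N(\cdot,t_1)\ge0$. Subtracting \eqref{eq:key} at the two times,
\[
\int_a^{a+L}N_1\,dz\le\tau L+2D<\frac L{4C_B}.
\]
So more than three quarters of the intervals in the block satisfy
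\begin{equation}\label{eq:good2}
\int_{I_j}N_1\,dz\le1/C_B .
\end{equation}
Hence every block contains an interval $I_j$ satisfying both \eqref{eq:good1} and \eqref{eq:good2}. As long as $w\le M_1+3$ on $I_j$, we may integrate \eqref{eq:ubound} in time from $t_1$ to get $|\Delta|\le\tau+1\le2$ on $I_j$. This implies $w\le M_1+2$ there. By continuity in time, $|\Delta(\cdot,t)|\le2$ on $I_j$.

\emph{Step 3.} Every $y\in\R$ has such an interval within distance $L+1$ on each side. Since $\Delta_z(\cdot,t)=t-t_1-N_1\le\tau$, the interval on the left bounds $\Delta(y,t)$ from above and the one on the right bounds it from below. Therefore
\[
D\le2+\tau(L+1)\le2+\tau(2+TA_1^n/A)+D/2 ,
\]
which gives \eqref{eq:step}.\qed

When $m=1$, a bound on $w=\log\f$ controls both $\f$ and $1/\f$. Theorem \ref{thm:local} then yields the following.

\begin{thm}\label{thm:m1}
If $m=1$ and $n>1$, then $\Tm=\infty$ for every $\f_0\in\X$.
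\end{thm}

For $m<1$, Proposition \ref{prop:upper} shows that a solution can end only through $\inf\f$ approaching zero. Note that the constant $C(M,T)$ is then independent of $\inf\f_0$.

\section{Global well-posedness under a one-sided modulus of continuity}\label{sec:lower}

\textbf{From here on, $m<1$.} We measure the upward increments of the data by
\[
\omega(h)=\sup\{w_0(y)-w_0(x):0\le y-x\le h\},
\]
and compare them, for $0<h<1$, with
\[
\omega_*(h)=\begin{cases}h^\alpha,&n+m>2,\\ h\sqrt{\log(1/h)},&n+m=2.\end{cases}
\]
The first observation is that a point which is compacting must carry a definite flux.

\begin{lem}\label{lem:flux}
If $\f\in\X$ and $\f\ge b>0$ on $[z-d,z]$, then
\[
Q(z)\ge\tfrac12u_-(z)\min\{b^md,\ b^n/d\}.
\]
\end{lem}
Proof: Assume $U=-u(z)>0$. If $u\le-U/2$ on the whole interval, then $Q(z)\ge\int_{z-d}^z\f^m|u|\ge b^mdU/2$. Otherwise, let $x$ be the largest point of the interval at which $u=-U/2$. On $[x,z]$ we have $u<0$, so $Q\le Q(z)$ there, and
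\[
U/2=\int_x^z(Q\f^{-n}-1)\le dQ(z)b^{-n}.
\]
\qed

The next proposition uses the regularity of the data at a single length $h$. Let $\theta=2^{-1/(1-m)}$.

\begin{prop}\label{prop:lower}
Let $\f_0\in\X$, $T,h>0$ and $P\ge T+\omega(h)/h$. Suppose that $\underline w=\inf w_0>4Ph$ and
\begin{equation}\label{eq:criterion}
\int_{4Ph}^{\underline w}g(\xi)\,d\xi\ge3P,\qquad\text{where }\ g(\xi)=\frac{\theta^n}{2\ell_\xi^2}\min\Big\{\ell_\xi,\frac\xi{4P}\Big\}.
\end{equation}
Then $w(z,t)>2Ph$ for all $z$ and all $t<\min\{T,\Tm\}$.
\end{prop}
Proof: For $x\le y$ we have $w_0(y)-w_0(x)\le\omega(h)(1+(y-x)/h)$. Hence, by \eqref{eq:key},
\begin{equation}\label{eq:onesided}
w(y,t)-w(x,t)\le P(h+y-x).
\end{equation}
Consider a point $(z,t)$ at which $w\ge4Ph$, and let $d=\min\{\ell,w/(4P)\}$, evaluated at that point. By \eqref{eq:onesided}, $w(\cdot,t)\ge w(z,t)/2$ on $[z-d,z]$, that is, $\f(\cdot,t)\ge\theta\f(z,t)$ there. Since $d\le\ell$, we have $\f^n/d\ge\f^md$ at $(z,t)$. Lemma \ref{lem:flux} now gives
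\[
N_t=Q\f^{-n}\ge\tfrac12\theta^nd\,\ell^{-2}u_-=g(w)\,(w_t)_- .
\]
Integrate this at fixed $z$. If $w(z,t)\le4Ph$, then $w(z,\cdot)$ has descended through every value between $\underline w$ and $4Ph$, so \eqref{eq:criterion} implies $N(z,t)\ge3P$.

Suppose that $w(z_0,t)\le2Ph$. By \eqref{eq:onesided}, $w(\cdot,t)\le4Ph$ on $[z_0,z_0+h]$, and so $N(\cdot,t)\ge3P$ on this interval. Then \eqref{eq:key} yields
\[
w(z_0+h,t)\le2Ph+\omega(h)+Th-3Ph\le0,
\]
contradicting $w>0$.\qed

\begin{thm}[Global existence]\label{thm:global}
There is $\kappa=\kappa(n,m)>0$ such that $\Tm=\infty$ for every $\f_0\in\X$ with
\begin{equation}\label{eq:hyp}
\liminf_{h\to0}\frac{\omega(h)}{\omega_*(h)}<\kappa .
\end{equation}
If $n+m>2$ and \eqref{eq:hyp} holds with $\limsup$ in place of $\liminf$, then for some $c=c(\f_0)>0$,
\begin{equation}\label{eq:rate}
\f(z,t)\ge c\,(1+t)^{-2/(n+m-2)} .
\end{equation}
\end{thm}
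Proof: By Theorem \ref{thm:local} and Proposition \ref{prop:upper}, it suffices to verify the hypotheses of Proposition \ref{prop:lower} for each $T$.

Suppose first that $n+m>2$, so that $\alpha<1$. Set
\[
\kappa=\frac{(2\theta^n/3)^\alpha}{8(1-m)},\qquad P=\kappa h^{\alpha-1}.
\]
By \eqref{eq:hyp}, we can choose $h$ so that
\begin{equation}\label{eq:choice}
\omega(h)+Th\le\kappa h^\alpha,\qquad 8\kappa h^\alpha\le\underline w .
\end{equation}
For $4Ph\le\xi\le8Ph$ we have $\ell_\xi\le\frac23\theta^nh\le\xi/(4P)$, and thus $g(\xi)\ge3/(4h)$. Integrating over this range gives \eqref{eq:criterion}.

Under the stronger hypothesis, \eqref{eq:choice} holds for all $T\ge1$ with $h=cT^{-1/(1-\alpha)}$ and $c$ small. Taking $T=1+t$ gives $w\ge2\kappa h^\alpha$ at time $t$. This is \eqref{eq:rate}, because $\alpha/(1-\alpha)=2(1-m)/(n+m-2)$.

Now suppose that $n+m=2$, so that $\ell_\xi=(1-m)\xi$. Set $\kappa^2=\theta^n/(24(1-m)^2)$. Choose $\kappa'$ strictly between the two sides of \eqref{eq:hyp}, and let $P=\kappa'\sqrt{\log(1/h)}$. Then $P\ge T+\omega(h)/h$ along a sequence $h\to0$. For small $h$ we have $g(\xi)=3\kappa^2/(P\xi)$, and \eqref{eq:criterion} becomes
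\[
\kappa^2\log\frac{\underline w}{4Ph}\ge\kappa'^2\log\frac1h .
\]
This holds for all sufficiently small $h$.\qed

\section{Pore closure at the critical regularity}\label{sec:closure}

If $(\f,Q,u)$ solves \eqref{eq:evol}--\eqref{eq:sys}, then so does $(\f,Q,-u)$ evaluated at $(-z,t_0-t)$. It is therefore enough to find a solution that starts with a zero and becomes positive. We place a steep cusp below the zero and a shallow cusp above it. The steep side transmits the pressure of the underlying melt to the zero, and the shallow side controls the regularity.

We first need an upper bound on the flux, complementing Lemma \ref{lem:flux}.

\begin{lem}\label{lem:impedance}
There are $\eps\in(0,1]$ and $C$, depending only on $n$ and $m$, with the following property. If $\f\in\X$ and
\begin{equation}\label{eq:small}
w(y)-w(x)\le\eps(y-x)^\alpha\qquad\text{for all }x\le y,
\end{equation}
then at every point
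\begin{equation}\label{eq:impedance}
u\ge-C\ell,\qquad Q\le C\f^m\ell\,(\ell+u_+).
\end{equation}
\end{lem}
Proof: Let $c_1=2^{m-n}c_*$, and choose $\eps$ so that $(1+\eps)^{1/(1-m)}\le2$ and $(1+\eps)^{1/\alpha}\le1+c_1/2$. Fix $z$, and set $d=\ell(z)$ and $I=[z,z+d]$. Since $d^\alpha\le w(z)$, we have $w\le(1+\eps)w(z)$ on $I$. Hence $\f\le2\f(z)$ and $\ell\le(1+c_1/2)d$ on $I$. With $R=\int_IQ\f^{-n}$, Lemma \ref{lem:resistance} and \eqref{eq:sys} give
\[
R\ge c_1\min_I|u|,\qquad u(z+d)=u(z)+d-R,\qquad u\le u(z)+d\ \text{ on }I .
\]
Let $S=\sup u_-/\ell$, which is finite. If $u_-(z)\ge d$, these relations imply
\[
(1+c_1)(u_-(z)-d)\le-u(z+d)\le S(1+c_1/2)d .
\]
The inequality between the outer terms is trivial if $u_-(z)<d$. Dividing by $d$ and taking the supremum over $z$, we find $S\le2(1+c_1)/c_1$. This is the first estimate.

It follows that $R=u(z)+d-u(z+d)\le u_+(z)+Cd$. On the other hand, $R\ge(2\f(z))^{-n}d\min_IQ$. Since $\f(z)^n/d=\f(z)^md$, we obtain $\min_IQ\le C\f(z)^md\,(d+u_+(z))$. Finally,
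\[
Q(z)\le\min_IQ+\int_I\f^mu_+\le\min_IQ+2\f(z)^md\,(d+u_+(z)).
\]
\qed

Let $\bar w=W(1)=1/(1-m)$. For a constant $K\ge2$ to be chosen, define the closed profile
\[
f(z)=\begin{cases}\min\{\bar w,\ K|z|^\alpha\},&z\le0,\\ \min\{\bar w,\ \frac\eps2z^\alpha\},&z\ge0.\end{cases}
\]
For $0<\delta<1$, let $\f^\delta$ be the solution with data $w_0^\delta=\max\{f,\delta\}$. This datum is Lipschitz and equals $\bar w$ outside a fixed compact set. In the next two propositions we omit the superscript on the solution, and all constants are independent of $\delta$.

\begin{prop}\label{prop:opening}
There are $K$, $t_0$, $M_*$ and $c$ such that $\Tm>t_0$ and, on $\R\times[0,t_0]$, the estimates \eqref{eq:impedance} hold and
\begin{equation}\label{eq:opening}
\tfrac12f(z)\le w(z,t)\le M_*,\qquad w(0,t)\ge ct^2 .
\end{equation}
\end{prop}
Proof: Proposition \ref{prop:upper} gives $w\le M_*$ for $t<\min\{1,\Tm\}$, with $M_*$ independent of $K$. The data satisfy \eqref{eq:small} with $\eps/2$ in place of $\eps$. Choose $t_0<1$ with $t_0(M_*/\eps)^{(1-\alpha)/\alpha}\le\eps/2$. Then \eqref{eq:small} holds for $t\le t_0$, $t<\Tm$. Indeed, it follows from \eqref{eq:key} when $\eps(y-x)^\alpha\le M_*$, and from $0<w\le M_*$ otherwise.

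Thus \eqref{eq:impedance} holds. In particular $w_t\ge-C\ell\ge-Cw$, since $\alpha\le1$ and $w\le M_*$. After decreasing $t_0$ we have $w\ge w_0^\delta/2$, and consequently $\Tm>t_0$.

It remains to prove the last inequality in \eqref{eq:opening}. Fix $t\le t_0$ and write
\[
\mu=w(0,t),\qquad d=\ell(0,t)=\ell_\mu,\qquad \Lambda=K^{1/\alpha},\qquad r=\bar w^{1/\alpha}/\Lambda .
\]
For $0\le x'\le x\le r$ we have $w(-x)\ge Kx^\alpha/2$, so \eqref{eq:small} gives $w(-x')\le2w(-x)$. Hence, with constants independent of $K$,
\begin{equation}\label{eq:left}
\f(-x')\le C\f(-x),\qquad \ell(-x)\ge c\,(d+\Lambda x).
\end{equation}
Introduce the positive increasing function
\[
v(x)=d+u_+(0)+\int_{-x}^0Q\f^{-n}\,dz .
\]
By \eqref{eq:sys}, $u(-x)\le v(x)-x$. By \eqref{eq:impedance} at $z=0$ and \eqref{eq:left},
\[
Q(-x)=Q(0)+\int_{-x}^0\f^mu\,dz\le C\f(-x)^m(d+x)\,v(x).
\]
Therefore, for a constant $C_0=C_0(n,m)$,
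\[
v'(x)\le C\frac{d+x}{\ell(-x)^2}\,v(x)\le\frac{C_0\,v(x)}{d+\Lambda x},\qquad\text{so}\qquad
v(r)\le v(0)\Big(1+\frac{\Lambda r}d\Big)^{C_0/\Lambda}.
\]
Now fix $K$ so large that $C_0/\Lambda\le\alpha/2$. As $d=\ell_\mu$ and $\mu\le M_*$, this gives
\begin{equation}\label{eq:transmit}
v(r)\le Cv(0)\,\mu^{-1/2}.
\end{equation}
On the other hand, the flux at $-r$ is positive. Since $\f\le C$ everywhere and $\f\ge c$ on $[-r,-r/2]$,
\[
0<Q(-r)\le Q(0)+\int_0^r\f(-x)^m\,(v(r)-x)\,dx\le Cv(r)-c .
\]
So $v(r)\ge c$, and \eqref{eq:transmit} yields $d+u_+(0)\ge c\mu^{1/2}$. Because $d\le C\mu$, there is $\mu_1>0$ such that
\[
\frac{d\mu}{dt}=u(0,t)\ge c\mu^{1/2}\qquad\text{whenever }\mu\le\mu_1 .
\]
It follows that $\mu(t)\ge\min\{\mu_1,ct^2\}$ on $[0,t_0]$, which proves the claim after decreasing $c$.\qed

To describe the regularity of these solutions, put
\[
\lambda(z)=\begin{cases}|z|^{\alpha-1},&n+m>2,\\ \log(e+1/|z|),&n+m=2.\end{cases}
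\]

\begin{prop}\label{prop:regularity}
Let $\Omega=\{|z|>2\}$. For $0\le t\le t_0$,
\begin{gather}
|w_z|\le C\lambda(z),\qquad |(w-w_0^\delta)_{zz}|\le C\lambda(z)^2|z|^{-\alpha}\qquad\text{for a.e. }|z|\le3,\label{eq:inner}\\
\norm{w_t}_\infty+\norm{w_z}_{L^\infty(\Omega)}+\norm{w-w_0^\delta}_{H^2(\Omega)}\le C.\label{eq:outer}
\end{gather}
\end{prop}
Proof: Let $0<|z|\le3$, so that $f(z)\ge c|z|^\alpha$ and $\ell\ge c|z|$. By \eqref{eq:impedance}, $|u|\le w_t+C\ell$. For $j=1,2$ we deduce
\[
\int_0^t|u|\,\ell^{-j}\,dt'\le\int_{f(z)}^{M_*}\ell_\xi^{-j}\,d\xi+C|z|^{1-j}\le C\lambda(z)|z|^{1-j}.
\]
The second estimate in \eqref{eq:impedance} implies $Q\f^{-n}\le C(1+|u|/\ell)$, so the case $j=1$ gives $N\le C\lambda$. Since $w_z=(w_0^\delta)'+t-N$, this proves the first bound in \eqref{eq:inner}, and also $|\f_z/\f|\le C\lambda|z|^{-\alpha}$. Next,
\[
(Q\f^{-n})_z=-u\,\ell^{-2}-nQ\f^{-n}\,\f_z/\f .
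\]
Integrating in time and using the case $j=2$, we obtain $|N_z|\le C\lambda/|z|+C\lambda^2|z|^{-\alpha}\le C\lambda^2|z|^{-\alpha}$. This is the second bound.

For $|z|\ge1$, the porosity lies between two positive constants, and $Q\le C$ everywhere by \eqref{eq:maxprinciple}. So $N$ and $w_z$ are bounded for $|z|\ge1$, and so is $u$ by \eqref{eq:ubound}. Since $u_z\le1$, we have $u(1)-2\le u\le u(-1)+2$ on $[-1,1]$. Thus $w_t=u$ is bounded on $\R$.

Let $\zeta$ be smooth, with $\zeta=0$ on $[-1,1]$ and $\zeta=1$ on $\Omega$. The pair $(\zeta(Q-1),\zeta u)$ solves the system of Lemma \ref{lem:linear} with
\[
f_1=\zeta'(Q-1),\qquad f_2=\zeta'u+\zeta(1-\f^{-n}).
\]
The coefficients are $\f^m$ and $\f^{-n}$, and we may replace them by $1$ on $[-1,1]$. Hence
\[
\norm{Q-1}_{H^1(\Omega)}+\norm{u}_{H^1(\Omega)}\le C\big(1+\norm{w-\bar w}_{L^2(\Omega)}\big).
\]
The right side is finite by Theorem \ref{thm:local}, and uniformly bounded by Gronwall's inequality. It follows in turn that $w-w_0^\delta=\int_0^tu\,dt'$, then $\f-1$, and then $u_z=1-Q\f^{-n}$ are bounded in $H^1(\Omega)$. A last integration in time completes the proof of \eqref{eq:outer}.\qed

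\begin{thm}[Finite time pore closure]\label{thm:closure}
There is $\psi_0\in\X$ such that $\psi_0-1\in H^s$ for every $s<\frac12+\alpha$,
\begin{equation}\label{eq:holder}
|\psi_0(z+h)-\psi_0(z)|\le Ch\lambda(h)\qquad\text{for all }z\in\R,\ h>0,
\end{equation}
and the solution with data $\psi_0$ has $\Tm<\infty$. As $t\to\Tm$, this solution converges uniformly to a continuous function which vanishes at $z=0$ and nowhere else.
\end{thm}
When $n+m>2$, the bound \eqref{eq:holder} says that $\psi_0\in C^\alpha$.

\medskip\noindent
Proof: By Proposition \ref{prop:regularity}, the functions $w^\delta$ are equicontinuous on $\R\times[0,t_0]$. Along a sequence $\delta\to0$ they converge locally uniformly to a function $w$, with $w(\cdot,0)=f$. The limit inherits \eqref{eq:opening}--\eqref{eq:outer}, with $f$ in place of $w_0^\delta$. Let $\f=W^{-1}(w)$.

From \eqref{eq:opening} and \eqref{eq:inner},
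\[
w^\delta(z,t)\ge\max\{f(z)/2,\ ct^2-C|z|^{\alpha/2}\}.
\]
So for each $t_1>0$, the $\f^\delta$ are uniformly bounded above and away from zero on $\R\times[t_1,t_0]$. By \eqref{eq:difference} and dominated convergence, $u[\f^\delta]\to u[\f]$ pointwise and boundedly on this set. Thus $w(t)=w(t_1)+\int_{t_1}^tu[\f]\,dt'$. Since $w$ is Lipschitz in time with values in $\B$, the integrand is continuous in $\B$, and $\f$ is a solution on $(0,t_0]$.

Set $\psi(z,t)=\f(-z,t_0-t)$. This is a solution on $[0,t_0)$ with data $\psi_0\in\X$, and it converges uniformly to $W^{-1}(f(-z))$ as $t\to t_0$. Hence $\Tm=t_0$. The bound \eqref{eq:holder} follows by integrating the estimates on $w_z$.

For the Sobolev regularity, let $\chi\in C_c^\infty(-3,3)$ equal $1$ on $[-5/2,5/2]$. At time $t_0$ write
\[
w-\bar w=G+(1-\chi)(w-f),\qquad G=f-\bar w+\chi\,(w-f).
\]
The term $(1-\chi)(w-f)$ is in $H^2$. The function $G$ is absolutely continuous with compact support. Let $0<\beta<\alpha$. By \eqref{eq:inner} and the form of $f$, the total variation of $G'$ on $\{|z|\ge y\}$ is at most $Cy^{\beta-1}$ for $0<y\le1$. In particular $|G'(z)|\le C|z|^{\beta-1}$. For $|k|\ge1$, split $\int G'e^{-ikz}\,dz$ at $|z|=1/|k|$ and integrate by parts in the outer region. This gives $|\hat G(k)|\le C|k|^{-1-\beta}$, so $G\in H^s$ for $s<\frac12+\beta$. Letting $\beta\to\alpha$ and composing with $W^{-1}$ completes the proof.\qed

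We can now state the two sharp thresholds.

\begin{cor}\label{cor:sobolev}
Assume \eqref{eq:range} and $m<1$, and let $s>1/2$. Every positive $\f_0\in1+H^s(\R)$ has a global solution $\f\in1+C^1([0,\infty);H^s)$ if and only if
\[
s\ge s_*=\frac12+\frac{2(1-m)}{n-m}.
\]
In that case the solution is unique and depends continuously on the data.
\end{cor}
Proof: Theorem \ref{thm:closure} settles $s<s_*$. For $p\in H^{s_*}$ and $0<h<1/2$, the Cauchy--Schwarz inequality gives
\[
|p(z+h)-p(z)|^2\le C\norm{p}_{H^{s_*}}^2\int\frac{\min\{1,h^2k^2\}}{(1+k^2)^{s_*}}\,dk\le C\norm{p}_{H^{s_*}}^2\,\omega_*(h)^2 .
\]
(For $\alpha=1$ this is the embedding of Brezis and Wainger \cite{BW}.) Schwartz functions are dense, and their increments are $O(h)=o(\omega_*(h))$. So the increments of every $p\in H^{s_*}$ are $o(\omega_*(h))$, uniformly in $z$. A positive datum in $1+H^{s_*}$ therefore lies in $\X$ and satisfies \eqref{eq:hyp}. Theorems \ref{thm:global} and \ref{thm:local} give the result.\qed

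\begin{cor}\label{cor:modulus}
Assume $0\le m<1$ and $n+m>2$, and let $\varpi:(0,\infty)\to(0,\infty)$ be nondecreasing. The following are equivalent.
\begin{enumerate}
\item $\Tm=\infty$ for every $\f_0\in\X$ with $\sup_{x\ne y}|\f_0(x)-\f_0(y)|/\varpi(|x-y|)<\infty$.
\item $\liminf_{h\to0}\varpi(h)/h^\alpha=0$.
\end{enumerate}
\end{cor}
Proof: For such data $\omega(h)\le C\varpi(h)$, so the second statement implies \eqref{eq:hyp}. If the second statement fails, then $\varpi(h)\ge c\min\{h^\alpha,1\}$, and the datum of Theorem \ref{thm:closure} belongs to the class.\qed

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the Energy Method}
The inequality $s_*\le1$ is equivalent to $n+3m\ge4$. Within the range \eqref{eq:range}, this restriction in \eqref{eq:SSW} is therefore necessary for a global theory in $H^1$, while the other two are not needed. The conjecture of \cite{SSW} for McKenzie's equation is true in $H^s$ for $s\ge7/6$, and false for $1/2<s<7/6$, including the energy space.

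When $n+3m<4$, we may approximate $\psi_0$ in $1+H^1$ by smooth data. The resulting solutions are global, but by continuous dependence their minimum porosity on $[0,t_0]$ is arbitrarily small. Hence no positive lower bound can depend only on the time, $\norm{\f_0-1}_{H^1}$ and $\inf\f_0$.

The energy method does give something that ours does not. The bounds of \cite{SSW} are uniform in time, and they also apply to some exponents with $m\notin[0,1]$, which we have not considered.

\subsection{Data that Do Not Decay}
Theorems \ref{thm:m1} and \ref{thm:global} cover all Lipschitz data in $\X$, including periodic, almost periodic and step-like profiles. They also cover every nonincreasing datum in $\X$, for which $\omega\equiv0$. In particular, the Riemann problem with the larger porosity below, which generates the dispersive shock waves studied in \cite{LH}, has a unique global solution for all physical exponents and any size of jump.

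\subsection{Open Questions}
Three points are not settled here.
\begin{itemize}
\item For $m<1$ and $n+m=2$, the Sobolev threshold is sharp but the critical modulus is not determined. We prove global existence for increments $o(h\sqrt{\log(1/h)})$, and closure for a datum with increments $O(h\log(1/h))$.
\item For $m<1$ and $n+m>2$, Theorem \ref{thm:closure} shows that the best constant $\kappa$ in \eqref{eq:hyp} is finite. We do not know its value.
\item For McKenzie's equation, \eqref{eq:rate} gives $\f\ge c(1+t)^{-2}$. We do not know whether smooth solutions of finite energy admit a positive lower bound that is uniform in time.
\end{itemize}

\end{document}
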